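\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Hh}{\mathsf{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Horizontal Curves and Complex Isotropic Cones:\\ Bryant's Theorem for All Positive Twistor Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every compact Riemann surface embeds as a horizontal holomorphic curve in the smooth locus of the twistor space of every compact positive quaternionic-K\"ahler orbifold. For $\PP^3$ this is a theorem of Bryant. The problem for orbifolds was raised by Ball--Madnick. The proof uses no symmetry.

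As an application, every compact $3$-Sasakian manifold of dimension at least $7$ contains embedded links of complex isotropic cones that are circle bundles over any prescribed Riemann surface. In dimension $7$, this gives compact special Legendrians, and compact associatives for the squashed $\mathrm{G}_2$-structures, of infinitely many topological types. When the Konishi bundle is smooth, we also construct complex Lagrangian cones that are immersed away from a single $\C^*$-orbit, and compact immersed totally-complex submanifolds of every non-maximal dimension.
\end{abstract}

\tableofcontents

\section{Introduction}

A hyperk\"ahler cone $C^{4n+4}$ with compact link determines three Einstein spaces
$$M^{4n+3} \xrightarrow{\ p_v\ } Z^{4n+2} \longrightarrow Q^{4n}.$$
Here $M$ is the $3$-Sasakian link, the twistor space $Z$ is its quotient by the Reeb circle of any $v \in S^2$, and $Q$ is a quaternionic-K\"ahler orbifold of positive scalar curvature. The horizontal distribution $\Hh$ of $Z \to Q$ is a holomorphic contact structure.

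Aslan--Karigiannis--Madnick \cite{AKM} related the calibrated geometries of these four spaces. In particular, for $1 \leq k \leq n$, the following objects are locally equivalent \cite[Theorem 6.1]{AKM}.
\begin{center}
\begin{tabular}{|c|l|c|} \hline
Space & Submanifold & Real dimension \\ \hline\hline
$C$ & Complex isotropic cone (complex Lagrangian if $k=n$) & $2k+2$ \\ \hline
$M$ & CR isotropic link & $2k+1$ \\ \hline
$Z$ & Horizontal complex submanifold & $2k$ \\ \hline
$Q$ & Totally-complex submanifold (superminimal if $n=1$) & $2k$ \\ \hline
\end{tabular}
\end{center}
This correspondence leaves open whether a given $M$ contains any \emph{compact} example.

For $Z = \PP^3$ and $Q = S^4$, Bryant \cite{Bryant} proved that every compact Riemann surface has a horizontal embedding; see \cite{AFL} for later developments. Burstall \cite{Burstall} and Kobak \cite{Kobak} carried his formulas to the twistor spaces of the Wolf spaces by means of birational contact transformations. These methods rest on homogeneity. By the recent solution of the LeBrun--Salamon conjecture \cite{OpenAI, HLW}, the Wolf spaces are the only smooth $Q$. On the other hand, there are infinitely many inhomogeneous $3$-Sasakian manifolds in each dimension $4n+3 \geq 7$ \cite{BGM}, and for these $Z$ and $Q$ are orbifolds. In their work on associative $3$-folds, Ball--Madnick \cite[\S 1]{BM} asked for a large supply of horizontal curves in such twistor spaces. Our main result provides one in all cases.

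\begin{thm} \label{thm:main}
Let $Z$ be the twistor space of a compact positive quaternionic-K\"ahler orbifold $Q^{4n}$, $n \geq 1$, and let $Z^\circ$ be its smooth locus. Then every compact Riemann surface $\Sigma$ admits horizontal holomorphic embeddings $\Sigma \to Z^\circ$ of arbitrarily large degree. Moreover, for any $r$ and $l$, a general $r$-tuple of $l$-jets of unparametrized horizontal curves is realized by such an embedding.
\end{thm}

Combining this with \cite{AKM} and \cite{BM}, we obtain:

\begin{cor} \label{cor:main} Let $\Sigma$ be a compact Riemann surface.
\begin{enumerate}[(a)]
\item $\Sigma$ has conformal minimal immersions into every compact positive quaternionic-K\"ahler orbifold. They are totally-complex if $n \geq 2$ and superminimal if $n=1$.
\item Every compact $3$-Sasakian manifold $M^{4n+3}$, $n \geq 1$, contains compact embedded CR isotropic $3$-folds that are circle bundles over $\Sigma$, with arbitrarily large Euler number. If $n=1$, they are special Legendrian.
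\item Every compact squashed $3$-Sasakian $7$-manifold contains compact immersed associative circle bundles over $\Sigma$ of infinitely many topological types, including ones that are non-trivial in the sense of \cite{BM}.
\end{enumerate}
\end{cor}

For $S^7$ and the Aloff--Wallach space $N_{1,1}$, associatives as in (c) were constructed in \cite{BM}. The $3$-folds in (b) can be taken to be calibrated by the form $\mathrm{Re}(\Gamma_1)$ of \cite{AKM}, and they then project to $\mathrm{Re}(\gamma)$-calibrated $3$-folds in $Z$. So these two geometries always have compact examples.

Our second result concerns higher dimensions. It assumes that the Konishi bundle, the natural $\SO(3)$-orbibundle over $Q$, is a manifold. This holds if $-1 \in \Sp(1)$ acts trivially or freely on $M$, as it does for the spaces of \cite{BGM} with odd weights.

\begin{thm} \label{thm:cones}
Suppose that the Konishi bundle of $Q^{4n}$ is a manifold, and let $z \in Z$ be general. Then there are a $\PP^1$-bundle $Y \to B$ over a smooth projective $(n-1)$-fold, a section $Y_0$, and a horizontal holomorphic map $F \colon Y \to Z$ that contracts $Y_0$ to $z$ and is an immersion on $Y \setminus Y_0$. Consequently, $Q$ contains compact immersed totally-complex submanifolds of every real dimension $2, 4, \ldots, 2n-2$.
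\end{thm}

The cone over $F$ is a complex Lagrangian cone, immersed away from the fiber over $z$. We do not know whether this last singularity can be avoided when $n \geq 2$. For smooth contact manifolds covered by lines, the Legendrian cone of lines through a point is due to Kebekus \cite{Keb1, Keb2}.

The main difficulty in both theorems is to find the first horizontal curves. The twistor lines are transverse to $\Hh$, and when they break, the pieces generally acquire orbifold points. Call a map $\PP^1 \to Z$ a \emph{line} or a \emph{conic} if the contact line bundle has degree $1$ or $2$ on it. The domain here has no orbifold points.

\begin{thm} \label{thm:dichotomy} At least one of the following holds for general $z \in Z$.
\begin{enumerate}[(a)]
\item A general direction in $\Hh_z$ is tangent to an immersed horizontal conic whose symplectic normal bundle is $\OO(1)^{2n-2}$.
\item A general direction in $\Hh_z$ lies in the span of the tangent directions of two lines through $z$.
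\end{enumerate}
\end{thm}

Projective space satisfies (a). The other homogeneous twistor spaces satisfy (b); compare Kwon \cite[\S 7]{Kwon}. To prove Theorem \ref{thm:dichotomy}, we let the tangent direction of a deformed twistor line tend to a general horizontal direction, and classify the limits. Twistor conics were studied by Wi\'sniewski and are central to \cite{OpenAI, HLW}; see the account in \cite{Fu}. There a pair of lines as in (b) is smoothed to a twistor conic, whereas we argue in the opposite direction.

To obtain Theorem \ref{thm:main}, we attach these rational curves to a very small copy of one of Bryant's curves, placed in a Darboux chart. This is modeled on the smoothing of combs by Koll\'ar--Miyaoka--Mori \cite{KMM}. Ordinary smoothing destroys horizontality, and we use a weighted blow-up to preserve it.

\subsection{Organization and Conventions}

In \S\ref{sec:horizontal}, we set up the deformation theory of horizontal curves. In \S\ref{sec:degenerations}, we prove Theorem \ref{thm:dichotomy}. The gluing theorem occupies \S\ref{sec:gluing}, and in \S\ref{sec:embeddings} we apply it twice to prove Theorem \ref{thm:main} and Corollary \ref{cor:main}. Finally, \S\ref{sec:cones} contains the proof of Theorem \ref{thm:cones}.

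\medskip
\noindent\textbf{Notation and conventions.}
\begin{itemize} \setlength\itemsep{0mm}
\item Orbifolds and Riemann surfaces are connected. For $n=1$, quaternionic-K\"ahler means anti-self-dual and Einstein.
\item From now on, dimensions are complex unless stated otherwise. \emph{General} means belonging to a dense Zariski-open set.
\item We regard $Z$ as a Deligne--Mumford stack. Thus maps to $Z$ lift locally to orbifold charts, and immersions are defined in those charts.
\item The summands of a vector bundle on $\PP^1$ are the line bundles in its Grothendieck splitting. The bundle is \emph{nef} or \emph{ample} if they all have degree $\geq 0$ or $>0$, respectively.
\item Sheaf cohomology is taken in the analytic topology.
\end{itemize}

\section{Horizontal Curves in Twistor Spaces} \label{sec:horizontal}

\subsection{Twistor Spaces as Contact Orbifolds}

We use only the following standard properties of $Z$; see \cite{Salamon} and \cite[Chapters 12--13]{BG}.
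\begin{itemize} \setlength\itemsep{0mm}
\item $Z$ is a compact complex orbifold of dimension $2n+1$ with trivial generic isotropy.
\item $\Hh$ is the kernel of a holomorphic contact form $\theta \colon TZ \to L$, and $L$ is ample. In particular, the variety underlying $Z$ is projective.
\item The locus $Z^\circ$ of trivial isotropy contains a smooth rational curve of $L$-degree $2$ with normal bundle $\OO(1)^{2n}$, namely a generic twistor fiber.
\end{itemize}
The \emph{degree} of a curve always means its $L$-degree. If an isotropy element acts on $L$ by $\lambda$, then its eigenvalues on $\Hh$ occur in pairs $\mu, \lambda/\mu$. So it cannot have exactly one non-trivial eigenvalue on $TZ$, and $Z \setminus Z^\circ$ has codimension at least $2$.

Let $X$ be the complement of the zero section in $L^{-1}$. It is the cone over the Konishi bundle. On $X$, the form $\theta$ becomes a $1$-form of weight one, $\omega = d\theta$ is symplectic, and the Euler field $R$ satisfies $\iota_R \omega = \theta$. The bundle $E = TX/\C^*$ on $Z$ therefore has an $L$-valued symplectic form $\omega$ and fits into an exact sequence
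$$0 \to \OO R \to E \to TZ \to 0.$$

\subsection{Deformations of Horizontal Curves}

Let $f \colon \Sigma \to Z$ be a holomorphic curve that is \emph{horizontal}, meaning $f^*\theta = 0$. Choose a local frame of $L$ on $Z$. By Cartan's formula, a section $\xi$ of $f^*TZ$ preserves horizontality to first order if and only if
\begin{equation} \label{eq:lin}
s' = -d\theta(\xi, f'), \qquad \text{where } s := \theta(\xi).
\end{equation}
Let $\KK_f$ be the sheaf of solutions. It is a sheaf of vector spaces, but not of $\OO_\Sigma$-modules. We record three consequences of \eqref{eq:lin} at a point $p \in \Sigma$.
\begin{enumerate}[(H1)] \setlength\itemsep{0mm}
\item If $f'(p) \neq 0$, then $\xi(p) \mapsto (s(p), s'(p))$ is a surjection $T_{f(p)}Z \to \C^2$.
\item If $f'(p) = 0$, then $s'(p) = 0$.
\item If $\xi(p) = 0$, then $s(p) = s'(p) = 0$ and $s''(p) = -d\theta(\xi'(p), f'(p))$.
\end{enumerate}

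Now suppose that $f$ is an immersion. Let $T\Sigma^\perp \subset f^*\Hh$ be the $d\theta$-orthogonal of $T\Sigma$. The \emph{symplectic normal bundle} $S_f := T\Sigma^\perp/T\Sigma$ has rank $2n-2$ and satisfies $S_f \cong S_f^* \otimes f^*L$. For an effective divisor $A$, let $\NN_f(-A)$ be the image in $\KK_f/T\Sigma$ of the solutions vanishing along $A$. By \eqref{eq:lin}, the map $\xi \mapsto s$ gives an exact sequence
\begin{equation} \label{eq:NA}
0 \to S_f(-A) \to \NN_f(-A) \to f^*L(-A-A_{\mathrm{red}}) \to 0.
\end{equation}

Near any point of the curve, there are Darboux coordinates $(x,y,\mathbf{v},h) \in \C \times \C \times \C^{2n-2} \times \C$ in which $x$ is a coordinate on the curve and
\begin{equation} \label{eq:darboux}
\theta = dh - y\,dx + \Omega'(\mathbf{v}, d\mathbf{v}),
\end{equation}
with $\Omega'$ a constant symplectic form. A horizontal graph over the $x$-axis is given by \emph{arbitrary} functions $h(x)$ and $\mathbf{v}(x)$, which determine $y$. So horizontal deformations are locally unobstructed, and the global obstructions lie in $H^1(\KK_f)$. If $\Sigma$ is compact and $H^1(\KK_f) = 0$, the space of horizontal maps $\Sigma \to Z$ is smooth at $f$, with tangent space $H^0(\KK_f)$.

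\begin{defn}
A horizontal immersion $f \colon \PP^1 \to Z$ is \emph{horizontally free} if $S_f$ is nef.
\end{defn}

Let $J^l$ be the space of $l$-jets of smooth unparametrized horizontal curves in $Z^\circ$. It is a smooth irreducible variety, with $J^0 = Z^\circ$ and $J^1 = \PP(\Hh)|_{Z^\circ}$.

\begin{lem} \label{lem:jets} Let $f$ be horizontally free.
\begin{enumerate}[(a)]
\item The space of horizontal maps is smooth at $f$, and evaluation at any point of $\PP^1$ is a submersion at $f$.
\item Suppose that $f(\PP^1) \subset Z^\circ$, that $\deg f \geq 2d$, and that the summands of $S_f$ have degree at least $d$. If $\sum (l_i+1) \leq d$, then the map sending a curve and distinct points $t_i \in \PP^1$ to its jets in $\prod J^{l_i}$ is a submersion at $(f,(t_i))$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:NA}, we have $H^1(\NN_f(-A)) = 0$ when $\deg A \leq 1$, and in case (b) also when $A = \sum (l_i+1)t_i$. Since $H^1(T\PP^1) = 0$, it follows that $H^1(\KK_f) = 0$ and that global deformations realize all normal variations of the jets. The remaining variations slide a jet along the curve, and come from reparametrizing or moving $t_i$.
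\end{proof}

We will also need the fact that a dominant family of curves is determined by the pullback of $\theta$.

\begin{lem} \label{lem:rigid}
Let $U$ be a complex manifold and $\Delta$ a disc. Suppose that $F_1, F_2 \colon U \times \Delta \to Z^\circ$ restrict to the same submersion on $U \times \{0\}$, and that $\ker F_1^*\theta = \ker F_2^*\theta$. Then $F_1 = F_2$ near $U \times \{0\}$.
\end{lem}

\begin{proof}
Near $U \times \{0\}$, each $F_i$ is a submersion onto a contact manifold. So its fibers are the leaves of the Cauchy characteristic foliation of $\ker F_i^*\theta$. Hence locally $F_2 = G \circ F_1$ for a local map $G$ of $Z^\circ$. Restricting to $U \times \{0\}$ gives $G = \mathrm{Id}$.
\end{proof}

\subsection{Lifts of Rational Curves} \label{sub:lifts}

Let $f \colon \PP^1 \to Z$ have degree $e$, and let $t$ be an affine coordinate. An isomorphism $f^*L \cong \OO(e)$ is the same as a map $\phi \colon \C \to X$ covering $f$ such that $t^{-e}\phi(t)$ extends to $t = \infty$. We call $\phi$ a \emph{lift} of $f$. Its variations are the sections $\xi$ of $f^*E$, and $s = \theta(\xi)$ is then a polynomial in $t$ of degree at most $e$. Equation \eqref{eq:lin} becomes $s' = -\omega(\xi, \phi')$.

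Changes of coordinate fixing $t=0$ act by
\begin{equation} \label{eq:reparam}
\phi(t) \mapsto (1+\beta t)^e\, \phi\!\left(\frac{\alpha t}{1+\beta t}\right), \qquad \phi'(0) \mapsto \alpha\phi'(0) + e\beta R.
\end{equation}
In particular, $t\phi'$ and $etR - t^2\phi'$ are global sections of $f^*E$. The first has value $eR$ at $\infty$.

Suppose that $e = 2$ and $f^*TZ$ is nef. Then $f^*E$ is nef and isomorphic to $(f^*E)^* \otimes \OO(2)$, so
\begin{equation} \label{eq:split}
f^*E \cong \OO(2)^a \oplus \OO(1)^b \oplus \OO^a, \qquad 2a+b = 2n+2.
\end{equation}
Write $E^{++} = \OO(2)^a$ and $E^+ = \OO(2)^a \oplus \OO(1)^b$. For degree reasons, $(E^+)^\perp = E^{++}$. The fiber $E^+_0$ at $t=0$ consists of the derivatives $\xi'(0)$ of sections with $\xi(0)=0$, and so contains $R$. Counting multiplicities, a section with two zeros lies in $E^{++}$, and a section with three zeros vanishes identically.

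\section{Degenerations of Twistor Lines} \label{sec:degenerations}

In this section, we study curves of degree at most two through a general point, and prove Theorem \ref{thm:dichotomy}.

\subsection{Stable Maps Through a General Point}

For $e \in \{1,2\}$ and $z \in Z^\circ$, let $\MM^e_z$ be the stack of balanced twisted stable maps $f \colon (\CC,p) \to Z$ of genus $0$ and degree $e$, with one marked point and $f(p) = z$. Here $\CC$ is a tree of rational curves with cyclic orbifold structure allowed at the nodes. Nodes that map to $Z^\circ$ are untwisted. By Abramovich--Vistoli \cite[Theorem 1.4.1]{AV}, these stacks are proper with projective coarse spaces, and they form a family of finite type as $z$ varies.

We use generic smoothness in the following form.
\begin{enumerate}[(G)]
\item Let a family of finite type have an evaluation map to $Z^\circ$, and divide it into finitely many smooth strata. If $z$ is general, then evaluation is a submersion on each stratum at every point over $z$.
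\end{enumerate}
We apply (G) to finitely many families, with the topological type of $\CC$ constant on strata. For example, every line or conic $f$ through a general point has $f^*TZ$ nef. \textbf{For the rest of this section, $z$ is general.}

\begin{lem} \label{lem:degree}
Let $f \in \MM^e_z$, and let $\CC_0$ be a non-contracted component with a point $q$ mapping to $z$. Let $a_1, \ldots, a_k$ be the degrees of the subtrees attached to $\CC_0$. These are positive rational numbers, and $H^0(\CC_0, f^*L) \cong H^0(\PP^1, \OO(e - \sum \lceil a_i \rceil))$. Moreover:
\begin{enumerate}[(a)]
\item If $e=1$, or some $a_i \geq 1$, or $f^*\theta|_{\CC_0}$ vanishes at $q$, then $f|_{\CC_0}$ is horizontal.
\item If $f|_{\CC_0}$ is horizontal, then the sections $s = \theta(\xi)$ arising from its horizontal deformations span a space of dimension at least $2$. In particular, $\sum \lceil a_i \rceil \leq e-1$.
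\end{enumerate}
\end{lem}

\begin{proof}
A contracted subtree with one attaching node and at most one marked point is unstable, so $a_i > 0$. The degree of $f^*L$ on $\CC_0$ is $e - \sum a_i$. Since the nodes are balanced, its age at the $i$-th node is $\lceil a_i \rceil - a_i$. So its pushforward to the coarse curve $\PP^1$ has degree $e - \sum \lceil a_i \rceil$.

Invariant $f^*L$-valued $1$-forms may acquire a simple pole on the coarse curve exactly where the age is non-zero. So the pushforward of $K_{\CC_0} \otimes f^*L$ has degree $e - 2 - \sum \lfloor a_i \rfloor \leq 0$. Since $f^*\theta$ is a section of this bundle, (a) follows.

For (b), apply (G) to the family of stable maps with a distinguished horizontal component and a point $q$ on it. The resulting deformations, together with the tangent to the curve, span $TZ$ at $q$, and hence at nearby points. At a nearby point where $f' \neq 0$, (H1) shows that the sections $s$ realize every $1$-jet.
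\end{proof}

The next lemma is due to Kebekus \cite{Keb1, Keb2} when $Z$ is smooth.

\begin{lem} \label{lem:lines}
Every point of $\MM^1_z$ is a horizontally free line $\ell$, with $S_\ell \cong \OO(1)^{n-1} \oplus \OO^{n-1}$. If non-empty, $\MM^1_z$ is smooth and projective of pure dimension $n-1$. The tangent map $\MM^1_z \to \PP(\Hh_z)$ is an embedding. Its affine tangent space at $\ell$ is the Lagrangian subspace $P_\ell \subset \Hh_z$ lying over the fiber of $\OO(1)^{n-1}$.
\end{lem}

\begin{proof}
If $p$ were on a contracted component, stability would give two disjoint subtrees attached at untwisted nodes. Each would have positive integer degree, which is impossible. So $p$ is on a non-contracted component. By Lemma \ref{lem:degree}, this component is all of $\CC$, it is horizontal, and the sections $s$ fill $H^0(\OO(1))$. By (H2), $\ell$ is an immersion. In particular, the pointed line has no automorphisms.

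Every section $\xi$ of $\ell^*TZ$ satisfies \eqref{eq:lin}, because $H^0(K_{\PP^1}(1)) = 0$. If $\xi(t) \in (T\PP^1)^\perp$ at one point, then $s$ has a double zero, so $s=0$ and $\xi$ is a section of $(T\PP^1)^\perp$. Since $\ell^*TZ$ is globally generated, so is $(T\PP^1)^\perp$. Thus $S_\ell$ is nef, and $S_\ell \cong S_\ell^*(1)$ gives its splitting. For degree reasons, $\OO(1)^{n-1}$ is Lagrangian. It also follows that $\MM^1_z$ is smooth with tangent space $H^0(S_\ell(-p))$. The differential of the tangent map is $\xi \mapsto \xi'(p)$, which is injective with the stated image.

For injectivity, apply (G) to pairs of pointed lines with a common point and tangent direction. On a stratum $U$, use \eqref{eq:reparam} to choose lifts with $\phi_1(0) = \phi_2(0)$ and $\phi_1'(0) = \phi_2'(0)$, locally over $U$. A tangent vector of $U$ gives variations $\xi_i$ with $\xi_1(0) = \xi_2(0)$, and
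$$\theta(\xi_i) = \theta(\xi_i(0)) - t\,\omega(\xi_i(0), \phi_i'(0))$$
does not depend on $i$. By Lemma \ref{lem:rigid}, the two lines coincide.
\end{proof}

\begin{lem} \label{lem:types}
Every $f \in \MM^2_z$ has one of the following types.
\begin{enumerate}[(I)]
\item $f'(p) \neq 0$.
\item $\CC = \PP^1$, and for some coordinate $t$ centered at $p$, the lifts of $f$ satisfy $\phi(-t) = \phi(t)$.
\item $\CC$ consists of two lines joined by a contracted component containing $p$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $p$ lies on a contracted component. The maximal connected contracted subcurve containing $p$ meets at least two subtrees, each of positive integer degree. So there are exactly two, both of degree $1$. Apply Lemma \ref{lem:degree} to the first component of either subtree. One of its numbers $a_i$ equals $1$, so it is horizontal and has no other node. This is type (III).

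Suppose instead that $p$ lies on a non-contracted component and $f'(p) = 0$. By Lemma \ref{lem:degree}, this component is horizontal and the sections $s$ span at least two dimensions. They satisfy $s'(p)=0$ by (H2), so they cannot be sections of $\OO(1)$. Hence $\CC = \PP^1$.

Apply (G) to the family of such conics. On a stratum $U$, choose lifts with $\phi'(0) = 0$, using \eqref{eq:reparam}. They define a map $\Phi \colon U \times \C \to X$. Each $s$ is a quadratic polynomial with $s'(0)=0$, so $\Phi^*\theta = \alpha_0 + t^2 \alpha_2$ for $1$-forms $\alpha_0, \alpha_2$ on $U$. This is invariant under $t \mapsto -t$. By Lemma \ref{lem:rigid}, $\Phi(\cdot,-t) = c\,\Phi(\cdot,t)$ for a function $c$. Since $\theta$ has weight one and $\theta(R)=0$, we get $c=1$.
\end{proof}

\subsection{Limits of Tangent Directions}

The following is the key step.

\begin{prop} \label{prop:limits}
Let $u \in \Hh_z$ be general. Suppose that $f_k \to f$ in $\MM^2_z$, that the $f_k$ have type (I), and that $[f_k'(p)] \to [u]$. Then either $f$ has type (I) and is tangent to $u$, or $u$ lies in the span of the tangent directions of two lines through $z$.
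\end{prop}

\begin{proof}
By Lemma \ref{lem:lines}, the set $\Xi = \bigcup_\ell \PP(P_\ell)$ has dimension at most $2n-2$. Since $\dim \PP(\Hh_z) = 2n-1$, we may assume $[u] \notin \Xi$. If $f$ has type (I), there is nothing to prove.

\medskip
\emph{Type (III).} Let $\ell_1, \ell_2$ be the two lines. Since $H^1(f^*TZ(-p)) = 0$, the stack $\MM^2_z$ is smooth at $f$ and the nodes can be smoothed independently. So it has a chart with coordinates $(q_1, q_2, \lambda_1, \lambda_2)$ centered at $f$. Here $q_i$ smooths the $i$-th node, and on $\{q_1=q_2=0\}$ the coordinate $\lambda_i \in \C^{n-1}$ parametrizes the $i$-th line.

Trivialize the tangent line at $p$. The derivative at $p$ is then a holomorphic function $\nu$ on the chart, with values in $T_zZ$. It vanishes on $\{q_1=q_2=0\}$, so
$$\nu = q_1 \mathbf{a}_1 + q_2 \mathbf{a}_2.$$
On $\{q_2=0\}$, the marked point lies on a line, whose coordinate is $q_1$ times that of the formerly contracted component. The same holds with the indices exchanged. So on $\{q_1=q_2=0\}$, the vector $\mathbf{a}_i$ is non-zero and tangent to the line $\lambda_i$. If $\ell_1 \neq \ell_2$, then $\mathbf{a}_1(0)$ and $\mathbf{a}_2(0)$ are independent by Lemma \ref{lem:lines}, and $u$ lies in their span.

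If $\ell_1 = \ell_2$, exchanging the lines gives an involution $\iota$ of the chart. It acts by $-1$ on the tangent line at $p$ over the origin. We may arrange that $q_2 = q_1 \circ \iota$, $\lambda_2 = \lambda_1 \circ \iota$, and $\nu \circ \iota = -\nu$. With $\mathbf{a} = \frac12(\mathbf{a}_1 - \mathbf{a}_2 \circ \iota)$, we have $\nu = q_1\mathbf{a} - q_2\,\mathbf{a} \circ \iota$, and $\mathbf{a} = \mathbf{a}_1$ on $\{q_1=q_2=0\}$. Since $\mathbf{a} - \mathbf{a}\circ\iota$ vanishes on the fixed locus, it equals $(q_1-q_2)\mathbf{b} + \mathbf{B}(\lambda_1-\lambda_2)$ for a holomorphic vector $\mathbf{b}$ and matrix $\mathbf{B}$. Thus
$$\nu = (q_1-q_2)(\mathbf{a} + q_2\mathbf{b}) + q_2\,\mathbf{B}(\lambda_1-\lambda_2).$$
Modulo $\mathbf{a}(0)$, the matrix $\mathbf{B}(0)$ is the differential of the tangent map of $\MM^1_z$. So $\mathbf{a}(0)$ and the columns of $\mathbf{B}(0)$ form a basis of $P_{\ell_1}$. Hence $u \in P_{\ell_1}$, contradicting $[u] \notin \Xi$.

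\medskip
\emph{Type (II).} We show that this does not occur for general $u$. Fix $\hat z \in X$ over $z$. The lifts $\phi$ of conics with $\phi(0) = \hat z$ form a manifold $\mathcal{F}$ of finite type, with tangent spaces $H^0(f^*E(-p))$. Let $\mathcal{F}^{\mathrm{ev}}$ be the fixed submanifold of $t \mapsto -t$, and let $\phi \in \mathcal{F}^{\mathrm{ev}}$. An odd section of $f^*E$ with $\xi'(0)=0$ has a triple zero, and so vanishes. It follows that the even sections vanishing at $p$ are exactly the sections with a double zero at $p$. So $\mathcal{F}^{\mathrm{ev}}$ has dimension $a$ at $\phi$, in the notation of \eqref{eq:split}.

The map $\nu \colon \mathcal{F} \to E_z$ given by $\nu(\phi) = \phi'(0)$ is odd. We have just seen that its differential is injective on the odd tangent vectors. In even and odd local coordinates $(w_+, w_-)$, we can therefore write $\nu = \mathbf{B}(w_+,w_-)w_-$, where $\mathbf{B}(0)$ is injective with image $E^+_0$. If $f_k \to f$, choose lifts $\phi_k \to \phi$. By \eqref{eq:reparam}, we may assume that $\nu(\phi_k)$ lies in a fixed complement of $R$. It follows that
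$$u \in W_\phi := E^+_0/\C R \subset T_zZ.$$

It remains to show that, for each connected component $\mathcal{F}_0$ of $\mathcal{F}^{\mathrm{ev}}$, the irreducible constructible set $\bigcup_{\phi \in \mathcal{F}_0} \PP(W_\phi)$ does not contain a dense subset of $\PP(\Hh_z)$. Suppose that it does. Rescaling $t$ does not change $W_\phi$, so this set has dimension at most
$$(a-1) + (a+b-2) = 2n-1.$$
Its closure must then equal $\PP(\Hh_z)$. Hence $W_\phi \subset \Hh_z$ for \emph{every} $\phi \in \mathcal{F}_0$.

This says that $R(0) \in (E^+_0)^\perp = E^{++}_0$. Choose an even section of $E^{++}$ with value $R(0)$ at $p$. It differs from $R$ by a section with a double zero, so $R$ is itself a section of $E^{++}$. So is $t\phi'$, which has a double zero at $p$. Therefore $R - \frac12 t\phi'$ is an even section of $E^{++}$, and it vanishes at $\infty$.

The even sections of $E^{++}$ are the sums $\eta_1 + t^{-2}\eta_2$ with $\eta_i \in H^0(f^*E(-2p))$, and such a sum vanishes at $\infty$ only if $\eta_1 = 0$. Thus $t^2R - \frac12 t^3\phi'$ is a global even section of $f^*E$, vanishing at $p$. As $\phi$ varies, this defines a vector field on $\mathcal{F}_0$.

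Write $\phi(t) = \psi(t^2)$. Here $\psi \colon \C \to X$ is a map of orbifolds, because $t \mapsto t^2$ is \'etale away from $0$ and $X$ is a manifold at $\hat z$. Comparing Taylor series at $0$, we see that the local flow of our vector field is
$$\psi_c(\tau) = (1+c\tau)\,\psi\!\left(\frac{\tau}{1+c\tau}\right).$$
For small $c \neq 0$, the map $\psi_c$ is again defined on all of $\C$. Its regularity at $\tau = -1/c$ says that $\tau^{-1}\psi(\tau)$ extends to $\infty$. So $\psi$ is the lift of a line $\ell$, and $f(t) = \ell(t^2)$. Then $E^+$ is pulled back from the positive part of $\ell^*E$, which gives $W_\phi = P_\ell$. Thus $\Xi$ is dense in $\PP(\Hh_z)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
A general point $z$ lies on a conic with normal bundle $\OO(1)^{2n}$. The tangent directions of its deformations through $z$ are dense in $\PP(T_zZ)$. Since $\MM^2_z$ is proper, every horizontal direction at $z$ arises from a convergent sequence as in Proposition \ref{prop:limits}.

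Suppose that (b) fails. Then the maps of type (I) with $f'(p) \in \Hh$ dominate $\PP(\Hh)$. Their marked components are horizontal by Lemma \ref{lem:degree}(a). Let $f$ be a general point of a dominating stratum, and set $u = f'(p)$. By generic smoothness, $f$ has horizontal deformations with $\xi(p)$ arbitrary. It also has horizontal deformations with $\xi(p)=0$ and $\xi'(p) \in \Hh_z/\C u$ arbitrary.

Taking $\xi'(p) \notin u^\perp$, (H3) gives a non-zero section $s$ with a double zero. By Lemma \ref{lem:degree}, this forces $\CC = \PP^1$. Together with (H1), it shows that the sections $s$ fill $H^0(\OO(2))$. By (H2), $f$ is an immersion.

Taking $\xi'(p) \in u^\perp$, the section $s$ has a triple zero. So $s=0$, and $\xi$ is a section of $(T\PP^1)^\perp$. Thus $S_f(-p)$ is generated at $p$ by global sections. It has degree zero, so it is trivial.
\end{proof}

\subsection{Transverse Pairs}

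Both cases of Theorem \ref{thm:dichotomy} supply the same input for gluing. Let $f_1, f_2$ be horizontally free curves with $f_1(0) = f_2(0)$. Suppose that their tangent vectors $u_i = f_i'(0)$ satisfy $d\theta(u_1,u_2) \neq 0$, and let $\Pi = \mathrm{span}(u_1,u_2)$. The fiber $u_i^\perp/\C u_i$ of $S_{f_i}$ is identified with $\Pi^\perp$. Let $S_i^+ \subset \Pi^\perp$ be the fiber of the sum of its positive summands.

\begin{defn}
The pair $(f_1,f_2)$ is \emph{transverse} if $S_1^+ + S_2^+ = \Pi^\perp$.
\end{defn}

\begin{cor} \label{cor:pair}
The manifold $Z^\circ$ contains a transverse pair.
\end{cor}

\begin{proof}
In case (a), take two general conics through $z$. In case (b), the addition map on pairs of tangent vectors of lines dominates $\Hh_z$. At a general pair its differential is surjective, so $P_{\ell_1} \oplus P_{\ell_2} = \Hh_z$. Since $u_1 \notin P_{\ell_2} = P_{\ell_2}^\perp$, we can move $\ell_2$ so that $d\theta(u_1,u_2) \neq 0$. Then the spaces $S_i^+ = P_{\ell_i} \cap \Pi^\perp$ have dimension $n-1$ and zero intersection, so the pair is transverse.

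Transversality is an open condition, since $H^1(S_{f_i}(-1)) = 0$. By Lemma \ref{lem:jets}(a), the space of pairs is smooth and submerses onto the deformation space of each curve. The same lemma shows that a general deformation misses $Z \setminus Z^\circ$, which has codimension at least $2$.
\end{proof}

\section{Gluing Horizontal Curves} \label{sec:gluing}

Let $(V, \Omega)$ be a symplectic vector space of dimension $2n$. On $V \times \C$, consider the contact form
$$\theta_0 = dw + \Omega(v, dv).$$
It extends to the standard contact structure on $\PP^{2n+1} \supset \{[1:v:w]\}$. Given a non-zero $u \in V$, there are linear coordinates $v = (x,y,\mathbf{v})$ with $u = \partial_x$ and $\Omega(v,dv) = \frac12(x\,dy - y\,dx) + \Omega'(\mathbf{v},d\mathbf{v})$. Setting $h = w + \frac12 xy$ puts $\theta_0$ in the form \eqref{eq:darboux}.

\subsection{Handles}

\begin{defn}
A \emph{handle} is a horizontal immersion $g \colon \Sigma \to \PP^{2n+1}$ of a compact Riemann surface that is transverse to the hyperplane at infinity.
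\end{defn}

Let $p_1, \ldots, p_N$ be the points sent to infinity. Since $dw = -\Omega(v,dv)$, the function $v$ must have a pole at each $p_i$, and this pole is simple. We call the class $[u_i] \in \PP(V)$ of its residue the \emph{direction} of the pole. Under a deformation of $g$, the poles and their directions move. Let $\KK_g'$ be the kernel of the map $\KK_g \to \bigoplus_i V/\C u_i$ recording the variation of the directions.

The curves in the next lemma are Bryant's \cite{Bryant}. We need to know that they are unobstructed.

\begin{lem} \label{lem:handles} ${}$
\begin{enumerate}[(a)]
\item For each $d \geq 2$, there is a handle $g \colon \PP^1 \to \PP^3 = \{\mathbf{v} = 0\}$ with $H^1(\KK'_g) = 0$ whose poles consist of $d$ with direction $\partial_x$ and $2d-2$ with direction $\partial_y$.
\item For each $\Sigma$, there is an embedded handle $g \colon \Sigma \to \PP^{2n+1}$ with $H^1(\KK_g) = 0$ whose poles have distinct directions.
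\end{enumerate}
\end{lem}

\begin{proof}
Let $\chi \colon \Sigma \to \PP^2$ be a birational immersion onto a nodal curve of degree $d \geq 2$, with $H^1(\chi^*\OO(1)) = 0$. One obtains $\chi$ by projecting an embedding of large degree; for $\Sigma = \PP^1$, any $d \geq 2$ is possible. Take general affine coordinates $(x,h)$ on $\PP^2$, and define $g$ by
$$y = dh/dx, \qquad \mathbf{v} = 0, \qquad w = h - \tfrac12 xy.$$
This curve is horizontal. It is embedded away from its poles, because the branches at a node of $\chi(\Sigma)$ have different slopes.

There are two kinds of poles, both simple. At a point at infinity of $\chi(\Sigma)$, with slope $c$, we have $g = [0:1:0:\mathbf{0}:c/2]$. At a ramification point of $x$, with branch value $c$, we have $g = [0:0:1:\mathbf{0}:-c/2]$. For general coordinates these points are distinct, so $g$ is an embedded handle. If $\Sigma = \PP^1$, there are $d$ poles of the first kind and $2d-2$ of the second.

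Let $P$ be the polar divisor. Since $\mathbf{v} = 0$, equation \eqref{eq:lin} does not involve the variation of $\mathbf{v}$. So
$$\KK_g = \KK^{(3)} \oplus \OO(P)^{2n-2}, \qquad \KK_g' = \KK'^{(3)} \oplus \OO^{2n-2},$$
where the first summands are the corresponding sheaves for $\PP^3$. Local deformations of $\chi$ deform $g$ without changing the directions. This gives an injection $\chi^*T\PP^2 \to \KK'^{(3)}$ that is an isomorphism away from $P$. By the Euler sequence, $H^1(\chi^*T\PP^2) = 0$. Hence $H^1(\KK'^{(3)}) = H^1(\KK^{(3)}) = 0$, which proves (a). Also $\deg P = 3d + \deg K_\Sigma$, so $H^1(\KK_g) = 0$ for every $\Sigma$.

For (b), it remains to separate the directions. The group $\Sp(4,\C)$ acts on $\PP^{2n+1}$, preserving $\PP^3$ and the contact structure. It lets us replace the plane at infinity in $\PP^3$ by $o^\perp$ for a general point $o$. The directions are then the projections from $o$ of the points of $g(\Sigma) \cap o^\perp$. If two coincide, then $o$ lies on an isotropic chord of $g(\Sigma)$. As $g(\Sigma)$ is not a line, its isotropic chords form a family of dimension at most one. So they miss a general $o$.
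\end{proof}

\subsection{The Gluing Theorem}

Fix $z \in Z^\circ$ and Darboux coordinates $(v,w)$ centered at $z$ in which $\theta = \theta_0$. This identifies $\Hh_z$ with $V$. Let $g \colon \Sigma \to \PP^{2n+1}$ be a handle. For each pole $p_i$, let $f_i \colon \PP^1 \to Z^\circ$ be a horizontally free curve with $f_i(0) = z$ and $[f_i'(0)] = [u_i]$. We call the $f_i$ \emph{teeth}. The \emph{comb} $\Sigma_0$ is the nodal curve obtained by attaching the point $0$ of the $i$-th tooth to $p_i \in \Sigma$.

\begin{thm} \label{thm:gluing} Assume one of the following:
\begin{enumerate}[(i)]
\item $H^1(\KK_g') = 0$.
\item $H^1(\KK_g) = 0$, and every tooth has $S_{f_i}$ ample and $\deg f_i \geq 2$.
\end{enumerate}
Then there is a smoothing $\Sigma_\tau$ of $\Sigma_0$ over a disc, with $\Sigma_\tau \cong \Sigma$ for $\tau \neq 0$, and a holomorphic family of maps $F_\tau \colon \Sigma_\tau \to Z^\circ$ with the following properties.
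\begin{enumerate}[(a)]
\item $F_0$ contracts $\Sigma$ to $z$ and equals $f_i$ on the $i$-th tooth. For $\tau \neq 0$, the map $F_\tau$ is a horizontal immersion of degree $\sum \deg f_i$.
\item The bundles $S_{F_\tau}$ extend to a vector bundle on the family. On $\Sigma_0$, it is obtained from $S_g$ and the bundles $S_{f_i}(-1)$ by identifying their fibers at the nodes, up to scale, with $u_i^\perp/\C u_i$.
\item Suppose that $g$ and the $f_i$ are embeddings, that the $[u_i]$ are distinct, and that distinct teeth meet only at $z$. Then $F_\tau$ is an embedding for $\tau \neq 0$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: Degenerating the target.} Blow up $Z^\circ \times \C$ at $(z,0)$, giving the coordinates $(v,w,\epsilon)$ weights $(1,2,1)$. Let $\mathcal{Y}$ be the smooth locus of the result. The fibers of $\epsilon \colon \mathcal{Y} \to \C$ over $\epsilon \neq 0$ are copies of $Z^\circ$.

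Along the exceptional divisor there are two kinds of charts. The first has coordinates $(\tilde v, \tilde w, \epsilon) = (v/\epsilon, w/\epsilon^2, \epsilon)$. On its fibers, $\epsilon^{-2}\theta = d\tilde w + \Omega(\tilde v, d\tilde v)$. The second kind depends on a choice of linear coordinates $(x,y,\mathbf{v})$ as above, and has coordinates $(\rho, \sigma, \pi, \eta, \zeta)$ given by
$$x = \rho, \qquad y = \rho\pi, \qquad \mathbf{v} = \rho\eta, \qquad h = \rho^2\zeta, \qquad \epsilon = \rho\sigma.$$
In this chart,
\begin{equation} \label{eq:log}
\rho^{-2}\theta = d\zeta + (2\zeta - \pi)\frac{d\rho}{\rho} + \Omega'(\eta, d\eta).
\end{equation}
The relative logarithmic tangent bundle is spanned by $\partial_\pi, \partial_\eta, \partial_\zeta$, and $\partial := \rho\partial_\rho - \sigma\partial_\sigma$. On it, \eqref{eq:log} is a contact form. A graph over the curve $\{\rho\sigma = \epsilon\}$ is horizontal if and only if
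\begin{equation} \label{eq:graph}
\pi = 2\zeta + \partial\zeta + \Omega'(\eta, \partial\eta).
\end{equation}
So horizontal graphs correspond to arbitrary functions $\eta$ and $\zeta$, even at the node.

\medskip
\emph{Step 2: Mapping in the comb.} Map $\Sigma_0$ to the central fiber of $\mathcal{Y}$ by $(\tilde v, \tilde w) = g$ on $\Sigma$, and by the strict transforms of the $f_i$ on the teeth. At the $i$-th node, use the second chart with $u_i = \partial_x$. On the tooth, $\rho$ is a coordinate, $y$ and $\mathbf{v}$ are $O(\rho^2)$, and $h = O(\rho^3)$. So $\pi, \eta, \zeta$ are $O(\rho)$. On the handle,
\begin{equation} \label{eq:handlechart}
\tilde x = 1/\sigma, \qquad \tilde y = \pi/\sigma, \qquad \tilde{\mathbf{v}} = \eta/\sigma, \qquad \tilde w = (\zeta - \tfrac12\pi)/\sigma^2.
\end{equation}
So $\sigma$ is a coordinate, and $\pi, \eta, \zeta$ are $O(\sigma)$. Thus near the node, the comb is a horizontal graph over $\{\rho\sigma = 0\}$.

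To keep track of the conformal structure, we add the contraction $c \colon \Sigma_0 \to \Sigma$ of the teeth. This gives a map $\Sigma_0 \to \mathcal{Y} \times \Sigma$.

\medskip
\emph{Step 3: Formal smoothing.} Consider flat deformations of $\Sigma_0$, together with this map, that are horizontal in the fibers of $\epsilon$. Near a node, such a deformation is uniquely a graph over $\{\rho\sigma = \epsilon\}$. By \eqref{eq:graph}, it is given by arbitrary deformations of the functions $\eta, \zeta, c$. At smooth points, \eqref{eq:darboux} gives a similar description. So deformations over $\C[\epsilon]/(\epsilon^k)$ extend locally to the next order. The local extensions have no automorphisms, and form a torsor under the sheaf $\NN$ of first-order deformations inside $\{\epsilon = 0\}$. We claim that $H^1(\Sigma_0, \NN) = 0$.

On the $i$-th tooth, the functions $(\eta,\zeta)$ describe horizontal curves through $z$. Their sheaf of deformations is $\NN_i := \NN_{f_i}(-A)$, where $A$ is the point $0$. By \eqref{eq:NA}, this is an extension of $f_i^*L(-2)$ by $S_{f_i}(-1)$. Hence $H^1(\NN_i) = 0$.

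On the handle, we use $c$ to identify the deformed curve with $\Sigma$. By \eqref{eq:graph}, we have $\pi = 2\zeta$ at $\sigma = 0$. Then \eqref{eq:handlechart} shows that the deformations are exactly the horizontal deformations of $g$ in $\PP^{2n+1}$. Their sheaf is $\KK_g$.

On either branch, the value of $(\eta,\zeta)$ at the node records the direction $[1:2\zeta:\eta] \in \PP(V)$. Matching the values of $\eta, \zeta, c$ gives the exact sequence
$$0 \to \NN \to \KK_g \oplus \bigoplus_i \big(\NN_i \oplus (\OO_{\PP^1} \otimes T_{p_i}\Sigma)\big) \to \bigoplus_i \big(V/\C u_i \oplus T_{p_i}\Sigma\big) \to 0.$$
The middle term has $H^1 = 0$ in both cases. Constant sections on the teeth surject onto the summands $T_{p_i}\Sigma$. In case (i), $H^0(\KK_g)$ surjects onto $\bigoplus V/\C u_i$. In case (ii), the bundles $S_{f_i}(-1)$ and $f_i^*L(-2)$ are globally generated, so $H^0(\NN_i)$ surjects onto $V/\C u_i$. This proves the claim. Thus a horizontal deformation exists over $\C[\epsilon]/(\epsilon^k)$ for every $k$.

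\medskip
\emph{Step 4: Convergence.} Using the Kuranishi family of $\Sigma_0$ and the Douady space of maps, parametrize the deformations of $\Sigma_0 \to \mathcal{Y} \times \Sigma$ by a germ of analytic space. The function $\epsilon$ is constant on each curve, and descends to this germ. Imposing horizontality on a small disc in each component of $\Sigma_0$ defines a closed analytic subgerm. By Step 3, $\epsilon$ is not nilpotent on it. So the subgerm contains a holomorphic arc, with parameter $\tau$, on which $\epsilon = \tau^m$ for some $m \geq 1$.

Near the nodes, the curves $\Sigma_\tau$ of this arc are graphs over $\{\rho\sigma = \tau^m\}$. So for small $\tau \neq 0$ they are smooth and immersed in $Z^\circ$. They are horizontal by the identity theorem. The map $c \colon \Sigma_\tau \to \Sigma$ has degree one, so it is an isomorphism. Composing with $\mathcal{Y} \to Z^\circ$ proves (a).

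The relative logarithmic tangent bundle of the curves, spanned by $\partial$ near the nodes, is a line subbundle $\mathcal{T}$ of the contact distribution. The bundle in (b) is $\mathcal{T}^\perp/\mathcal{T}$. Near a node, it is trivialized by the variation of $\eta$. Now $\eta = \mathbf{v}/\rho$ on the tooth, while on the handle $\eta = \tilde{\mathbf{v}}/\tilde x$ is part of an affine chart of $\PP^{2n+1}$. This gives (b).

Under the hypotheses of (c), the map $\Sigma_0 \to \mathcal{Y}$ is a closed embedding. This is an open condition in a proper flat family.
\end{proof}

\section{Horizontal Embeddings of Riemann Surfaces} \label{sec:embeddings}

\subsection{Rational Curves of Large Degree}

The first application of Theorem \ref{thm:gluing} turns a transverse pair into a single curve with many deformations.

\begin{prop} \label{prop:positive}
For every $d \geq 2$, there is a horizontal immersion $f \colon \PP^1 \to Z^\circ$ such that $\deg f \geq 2d$ and all summands of $S_f$ have degree at least $d$.
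\end{prop}

\begin{proof}
Let $(f_1,f_2)$ be the transverse pair of Corollary \ref{cor:pair}. Choose Darboux coordinates at the common point so that the tangent directions are $\partial_x$ and $\partial_y$. Then $\Pi^\perp$ is the $\mathbf{v}$-space.

Take the handle of Lemma \ref{lem:handles}(a). Write its polar divisor as $P_1 + P_2$ according to the two directions, and attach a copy of $f_j$ at each point of $P_j$. Theorem \ref{thm:gluing}(i) gives horizontal immersions $F_\tau \colon \PP^1 \to Z^\circ$ of degree at least $3d-2 \geq 2d$.

Let $S_0$ be the bundle on the comb given by Theorem \ref{thm:gluing}(b). On the handle, it is $S_g = \Pi^\perp \otimes \OO(P_1+P_2)$. On a copy of $f_j$, it has no $H^1$, and its sections span $S_j^+$ at the node. Let $\mathcal{S} \subset S_g$ be the subsheaf of sections whose residues along $P_j$ lie in $S_j^+$. Let $A$ be a divisor of degree $d+1$ on the handle, away from the nodes. The normalization sequence gives
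$$H^1(\Sigma_0, S_0(-A)) \cong H^1(\PP^1, \mathcal{S}(-A)).$$

By transversality, $\Pi^\perp$ has a basis contained in $S_1^+ \cup S_2^+$. So $\mathcal{S}$ has a subsheaf of full rank that is a sum of copies of $\OO(P_1)$ and $\OO(P_2)$. Both have degree at least $d$, so the group above vanishes. By semicontinuity, $H^1(S_{F_\tau}(-d-1)) = 0$ for small $\tau \neq 0$.
\end{proof}

\subsection{Curves of Arbitrary Conformal Type}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\Sigma$, $r$, and $l$, and let $d \geq r(l+1)+4$. Let $\mathcal{H}$ be a connected component of the space of curves satisfying Proposition \ref{prop:positive}. By Lemma \ref{lem:jets}, $\mathcal{H}$ is a smooth variety, and $f \mapsto (f(0), [f'(0)])$ is a submersion onto a Zariski-open subset $O \subset \PP(\Hh)$.

Choose a point $z$ over which $O$ is non-empty, and a Darboux chart at $z$. Take the handle $g$ of Lemma \ref{lem:handles}(b). After applying a general element of $\Sp(V)$, all of its directions $[u_1], \ldots, [u_N]$ lie in $O$. Let $\mathcal{H}_i \subset \mathcal{H}$ be the fiber over $[u_i]$.

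By Lemma \ref{lem:jets}(b), evaluation at one or two distinct points of $\PP^1 \setminus \{0\}$ is a submersion, as the points vary and the curve varies in $\mathcal{H}_i$. The diagonal of $Z^\circ \times Z^\circ$ has codimension at least $3$, and a curve in $Z^\circ$ has codimension at least $2$. So a general member of $\mathcal{H}_i$ is an embedding, and meets any given curve only at $z$. Choosing the teeth $f_i \in \mathcal{H}_i$ one after another, we satisfy the hypotheses (ii) and (c) of Theorem \ref{thm:gluing}. We obtain horizontal embeddings $\Sigma \to Z^\circ$ of degree $e = N \deg f_1 \geq 2d$, and $d$ is arbitrarily large.

Finally, the $r$-tuples of jets realized by horizontal embeddings of $\Sigma$ of degree $e$ form a constructible subset of $(J^l)^r$. Letting $\tau \to 0$, we see that its closure contains the jets of a general $f_1 \in \mathcal{H}_1$ at any $r$ distinct non-zero points. By Lemma \ref{lem:jets}(b), these are dense in $(J^l)^r$. So the constructible set contains a dense Zariski-open set.
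\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $\Sigma \subset Z^\circ$ be given by Theorem \ref{thm:main}.

(a) The twistor projection is an isometry on $\Hh$, so it restricts to a conformal immersion of $\Sigma$ into $Q$. A horizontal complex curve projects locally to a totally-complex surface if $n \geq 2$, and to a superminimal surface if $n=1$. Both are minimal; see \cite[\S 5.2]{AKM}. These statements are local, and so apply in orbifold charts.

(b) Over $Z^\circ$, the map $p_v$ is a principal circle bundle, so $p_v^{-1}(\Sigma)$ is a compact embedded real $3$-fold. It is CR isotropic by \cite[Theorem 6.1]{AKM}. If $n=1$, it is special Legendrian for the Sasakian structures orthogonal to $v$, by \cite[\S 3.3]{AKM}. For $v$ orthogonal to $(1,0,0)$, it is $\mathrm{Re}(\Gamma_1)$-calibrated, by \cite[Theorem 6.3]{AKM}.

The curvature of $p_v$ is a fixed multiple of the K\"ahler--Einstein form. So the Euler number is a fixed non-zero multiple of the degree of $\Sigma$. Its absolute value is the order of the torsion in $H_1(p_v^{-1}(\Sigma);\mathbb{Z})$, so infinitely many topological types occur.

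(c) Ball--Madnick \cite[\S 1]{BM} show that a horizontal holomorphic immersion $f \colon \Sigma \to Z$ and a holomorphic map $m \colon \Sigma \to S^2$ determine a compact immersed circle bundle over $\Sigma$, associative for all of the squashed $\mathrm{G}_2$-structures. For constant $m$, it is one of the $3$-folds in (b). For non-constant $m$, it is non-trivial in their sense.
\end{proof}

\section{Complex Lagrangian Cones} \label{sec:cones}

We now return to the spaces $\MM^e_z$ of \S\ref{sec:degenerations}, and sweep out horizontal subvarieties of top dimension.

\begin{proof}[Proof of Theorem \ref{thm:cones}]
The hypothesis says that $X$ is a manifold.

Suppose first that $\MM^1_z \neq \emptyset$. Let $B$ be a connected component, $Y$ the universal line, and $F$ the evaluation map. By Lemma \ref{lem:lines}, the tangent space of $B$ at $\ell$ is $H^0(S_\ell(-p))$. So $F$ is horizontal. Non-zero sections of $S_\ell(-p) \cong \OO^{n-1} \oplus \OO(-1)^{n-1}$ vanish nowhere, so $F$ is an immersion away from the marked section.

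Now suppose that $\MM^1_z = \emptyset$. Then $\MM^2_z$ has no points of type (III). It has none of type (II) either. Indeed, if $\phi(t) = \psi(t^2)$, then near $\infty$ the map $t^{-2}\phi(t)$ is an even holomorphic function of $1/t$ with values in the manifold $X$. So it is a holomorphic function of $t^{-2}$, and $\psi$ is the lift of a line. Therefore the tangent map
$$T \colon \MM^2_z \to \PP(T_zZ)$$
is a morphism. It is proper and dominant, hence surjective. Let $\Lambda \subset \Hh_z$ be a general Lagrangian subspace. We will take $B$ to be a component of $T^{-1}(\PP(\Lambda))$.

\medskip
\emph{Step 1: Avoiding degenerate conics.} By Lemma \ref{lem:degree}(a), every $f \in T^{-1}(\PP(\Hh_z))$ has a horizontal marked component. Call $f$ \emph{good} if its domain is $\PP^1$ and some $\xi \in H^0(\KK_f)$ has $\xi(p) = 0$ and $\theta(\xi) \not\equiv 0$. The remaining points form a constructible set, which we divide into smooth strata.

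A tangent vector $\xi$ to such a stratum has $s = 0$. This holds by definition if the domain is $\PP^1$. Otherwise, it holds because $s$ is a section of $\OO(1)$ with a double zero. By (H3), $d\theta(\xi'(p), f'(p)) = 0$. So the image of the stratum is isotropic for the natural contact structure on $\PP(\Hh_z) = \PP^{2n-1}$, and has dimension at most $n-1$.

Kleiman's theorem \cite{Kleiman} says that, in a homogeneous space, a general translate of a smooth subvariety is transverse to any given morphism from a smooth variety. Applied to $\Sp(\Hh_z)$, it shows that $\PP(\Lambda)$ misses the closures of these images. So every point of $T^{-1}(\PP(\Lambda))$ is good.

\medskip
\emph{Step 2: Smoothness of $B$.} Let $f$ be good, and let $\xi$ be as in the definition. Then $\theta(\xi) = ct^2 + O(t^3)$ with $c \neq 0$. By (G), horizontal deformations of $f$ take arbitrary values at $p$. So the sections $s$ fill $H^0(\OO(2))$, and $f$ is an immersion by (H2).

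Write $\xi = t\eta$ with $\eta \in H^0(f^*TZ)$. By (H3), at $p$ we have
$$\theta(\eta)' + d\theta(\eta, f') = c - 2c \neq 0.$$
Subtract from $\eta$ a horizontal deformation with the same value at $p$. The result $\eta_1$ satisfies $\eta_1(p) = 0$ and $\eta_1'(p) \notin \Hh_z$. So $T$ is transverse to $\PP(\Hh_z)$ at good points.

By Kleiman's theorem again, $T$ is transverse to $\PP(\Lambda)$. At good points, $\MM^2_z$ is smooth of dimension $2n$ and has no automorphisms. So $T^{-1}(\PP(\Lambda))$ is non-empty, smooth, and projective, of dimension $n-1$. Let $B$ be a component, $Y \to B$ the universal conic, $Y_0$ the marked section, and $F$ the evaluation map.

\medskip
\emph{Step 3: The evaluation map.} If $\xi$ is tangent to $B$, then $\xi'(p)$ and $f'(p)$ both lie in $\Lambda$. By (H3), $\theta(\xi)$ has a triple zero and vanishes. So $F$ is horizontal.

Suppose that $\xi$ is tangent to $B$, and is tangent to the conic at a point other than $p$, say $t = \infty$. Subtracting an infinitesimal reparametrization, we may assume that $\xi(\infty) = 0$. Lift $\xi$ to a section of $f^*E$ vanishing at $p$. After subtracting a multiple of $t\phi'$, the lift vanishes at $\infty$ too. It is then a section of $E^{++}$.

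Let $\tilde\Lambda \subset E_z$ be the preimage of $\Lambda$, which is Lagrangian for $\omega$. Transversality of $T$ to $\PP(\Lambda)$ says that $E^+_0 + \tilde\Lambda = E_z$. Hence
$$\xi'(p) \in E^{++}_0 \cap \tilde\Lambda = (E^+_0 + \tilde\Lambda)^\perp = 0.$$
So the lift has three zeros and vanishes, and the original $\xi$ was an infinitesimal reparametrization. Since each conic is immersed, $F$ is an immersion on $Y \setminus Y_0$.

\medskip
In either case, let $1 \leq k \leq n-1$, and intersect $n-k$ general very ample divisors on the variety underlying $Z$. They miss $z$. By Bertini's theorem, the preimage of their intersection is a non-empty smooth projective $k$-fold in $Y \setminus Y_0$. On it, $F$ is a horizontal immersion. Its projection to $Q$ is a compact immersed totally-complex submanifold of real dimension $2k$.
\end{proof}

\end{document}
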